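\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathcal C}
\newcommand{\catM}{\mathcal M}
\newcommand{\catE}{\mathcal E}
\newcommand{\catZ}{\mathcal Z}
\newcommand{\coend}{\mathcal L}
\newcommand{\oC}{\mathbb C}
\newcommand{\oQ}{\mathbb Q}
\newcommand{\oZ}{\mathbb Z}
\newcommand{\oO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\modS}{\mathscr S}
\newcommand{\modT}{\mathscr T}
\newcommand{\modU}{\mathscr U}
\newcommand{\EE}{\mathsf E}
\newcommand{\FF}{\mathsf F}
\newcommand{\svect}{\mathbf{Svect}}
\newcommand{\St}{\mathrm{St}}
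\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rank-finiteness and the $SL(2,\oZ)$-action on the centre]
{Non-semisimple rank-finiteness\\ and the $SL(2,\oZ)$-action on the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dimension of a factorisable ribbon quasi-Hopf algebra over $\oC$ is bounded in terms of the dimension of its centre.

More generally, let $\cat$ be a modular category, not necessarily semisimple, in which the projective cover of the tensor unit has integer Frobenius--Perron dimension. We bound $\FPdim\cat$ in terms of the number of simple objects and the size of the largest Jordan block of the twist. This extends the finiteness of fusion rules of a given rank, due to Bruillard, Ng, Rowell and Wang, beyond the semisimple case. Symplectic fermions show that the second parameter is needed. The main step is a divisibility theorem which holds for all modular categories.
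\end{abstract}

\maketitle

\noindent\textit{keywords:} modular categories, quasi-Hopf algebras, $SL(2,\oZ)$ representations, rank-finiteness.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We show that, for a large class of modular categories, the dimension of the state space of the torus leaves only finitely many possibilities for the fusion rules. Here a \emph{modular category} is a factorisable finite ribbon category over $\oC$, and it need not be semisimple. We begin with some background.

\medskip

Landau proved that the order of a finite group is bounded in terms of its number of conjugacy classes, that is, by a function of the dimension of the centre of its group algebra \cite{La}. His argument extends to weakly integral fusion categories \cite{ENO}. Bruillard, Ng, Rowell and Wang used $S$-unit equations to show that there are finitely many semisimple modular categories with a given number of simple objects \cite{BNRW}. Their theorem underlies the classification of such categories by rank. It has since been extended to all braided fusion categories \cite{JMNR} and made effective \cite{Li}.

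Without semisimplicity the statement is false. The symplectic fermion quasi-Hopf algebras $\mathsf Q(\mathrm N)$ of Farsad, Gainutdinov and Runkel are factorisable and ribbon, have dimension $2^{2\mathrm N+2}$, and have four simple modules for every $\mathrm N$ \cite{FGR}. See also \cite{CKWZ}, where low-rank classification is taken up in the non-semisimple setting.

However, the $SL(2,\oZ)$-representation computed in \cite{FGR} does grow with $\mathrm N$. The centre of $\mathsf Q(\mathrm N)$ has dimension $3+2^{2\mathrm N-1}$, and the $T$-generator has a Jordan block of size $\mathrm N+1$. In the semisimple case the dimension of the centre equals the number of simple objects. It is therefore natural to ask whether finiteness is restored if one measures the size of a modular category by its centre.

For a modular category $\cat$ let $Z=\End(Id_\cat)$ be its centre, let $r$ be the number of simple objects, and let $h$ be the size of the largest Jordan block of the ribbon twist. Both $r$ and $h$ are at most $\dim Z$. Write $P_\one$ for the projective cover of the tensor unit. Our main result is:

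\begin{theorem}\label{thm:main}
There is a function $C(r,h)$ such that every modular category $\cat$ with $\FPdim P_\one\in\oZ$ satisfies
\[
\FPdim\cat\le C(r,h)\ .
\]
In particular, for a given value of $\dim Z$ such categories have only finitely many different Grothendieck rings and Cartan matrices.
\end{theorem}

The condition on $P_\one$ holds if $\cat$ is semisimple. It also holds if $\FPdim\cat\in\oZ$ (see Appendix~\ref{app}), and it is preserved by Deligne products. As a special case we get an analogue of Landau's theorem.

\begin{corollary}
The dimension of a factorisable ribbon quasi-Hopf algebra over $\oC$ is bounded by a function of the dimension of its centre.
\end{corollary}

The semisimple proofs rest on the equation $\dim\cat=\sum_X(\dim X)^2$. This is not available here, as all projective objects of a non-semisimple $\cat$ have dimension zero. Instead, we attach to $\cat$ a ribbon fusion category $\catM$, by passing to the semisimplification and dividing out the transparent objects. The following result, which needs no assumption on $P_\one$, shows that $\catM$ retains arithmetic information about the size of $\cat$.

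\begin{theorem}\label{thm:div}
There is a positive integer $B$, depending only on $r$ and $h$, such that $B\dim\catM/\FPdim\cat$ is an algebraic integer for every modular category $\cat$.
\end{theorem}

We have no a priori bound for the rank of $\catM$, so the semisimple finiteness theorems do not apply to it. But its simple objects form at most $2r$ orbits under a group of symmetries. Theorem~\ref{thm:div} and Evertse's inequality for sums of $S$-units allow us to control these orbits one at a time.

\begin{remark}\mbox{}
\begin{enumerate}
\item Let $V$ be a simple, self-contragredient, non-negatively graded, $C_2$-cofinite vertex operator algebra. Its module category is modular \cite[Thm.\,4.5]{McR}, and $h$ is the size of the largest Jordan block of $L_0$. If the projective cover of $V$ has integer Frobenius--Perron dimension, Theorem~\ref{thm:main} bounds all fusion coefficients of $V$ in terms of $r$ and $h$.
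\item For $\mathsf Q(\mathrm N)$ one has $r=4$ and $\catM=\svect$, so both theorems need the parameter $h$. The corollary fails for general Hopf algebras, since the Taft algebras have one-dimensional centre.
\item We have not been able to remove the assumption on $P_\one$ from Theorem~\ref{thm:main}. It enters only in Lemma~\ref{lem:balanced}, whose proof uses semisimple rank-finiteness. The function $C(r,h)$ is not effective, and we make no claim about the number of categories with a given Grothendieck ring.
\end{enumerate}
\end{remark}

In Section~\ref{sec:centre} we express the $SL(2,\oZ)$-action on $Z$ through traces of rotation operators. In Section~\ref{sec:sl2} we deduce a bound on the denominators of certain modified traces, which is the central step. These two sections build on the equivariant Frobenius--Schur indicators of Sommerh\"auser--Zhu \cite{SZ} and Ng--Schauenburg \cite{NS2}. In particular, the auxiliary Lemmas~\ref{lem:periodic}, \ref{lem:level} and~\ref{lem:cauchy} adapt the Galois and congruence arguments of the semisimple theory \cite{SZ,NS2,BNRW}. Section~\ref{sec:M} contains the construction of $\catM$ and the proof of Theorem~\ref{thm:div}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:finite}, with one lemma deferred to the appendix.

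\subsection*{Convention}
We follow \cite{EGNO} for tensor categories. The ring of all algebraic integers is denoted by $\oO$. A number is called \emph{bounded} if it is bounded in terms of $r$ and $h$.

\section{The centre of a modular category}\label{sec:centre}

In this section we fix a modular category $\cat$, recall the structure of its centre, and derive the formula \eqref{eq:star} on which the rest of the paper depends.

\subsection{Characters and the modified trace}

Let $X_1=\one,X_2,\dots,X_r$ be the simple objects and $P_1,\dots,P_r$ their projective covers. Let $R=\oC\otimes\Gr(\cat)$, and let $R^\vee$ be the vector space with basis $P_1,\dots,P_r$. The two are dual via $\langle P,X\rangle=\dim\Hom(P,X)$. We make $R^\vee$ an $R$-module by $\langle P\cdot x,y\rangle=\langle P,xy\rangle$. The $\oO$-spans of the two bases are written $R_\oO$ and $R^\vee_\oO$.

By \cite{Et} the twist has the form $\theta=\theta_s\,e^{\eta}$, where $\theta_s\in Z$ has finite order $n$ and $\eta\in Z$ satisfies $\eta^h=0$. We write $\theta_Y$ for its eigenvalue on a simple object $Y$, and $\theta_j=\theta_{X_j}$.

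We use the following standard facts, see \cite{Ly,GR}.
\begin{itemize}
\item[(Z1)] The Hopf link operators define an injective algebra map $\chi\colon R\to Z$. On a simple object $Y$, $\chi_x$ acts by a scalar $\lambda_Y(x)$. The bilinear form on $R$ given by $s(x,Y)=\lambda_Y(x)\dim Y$ is symmetric.
\item[(Z2)] The internal characters define a linear map $\phi\colon R\to Z$. For $Y$ simple, $z\in Z$ acts on $\phi_Y$ by its eigenvalue on $Y$. In particular $\eta\,\phi_x=0$.
\item[(Z3)] The projective objects carry a non-degenerate modified trace $t$, which can be normalised so that $t_P(\phi_x)=\langle P,x\rangle$.
\item[(Z4)] There is a projective $SL(2,\oZ)$-action on $Z$. The generator $\modT$ is multiplication by $\theta$, and $\modS\phi_X=\chi_X$, $\modS\chi_X=\phi_{X^*}$. For $P$ projective, $\chi_P\in\phi(R)$.
\item[(Z5)] Let $(\partial_Xz)_V$ be the partial trace of $z_{V\otimes X^*}$ over $X^*$. Then $\modS(\partial_Xz)=\chi_X\,\modS(z)$.
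\end{itemize}
For (Z5), recall that $\modS$ is the composition of the Radford isomorphism $Z\to\cat(\one,\coend)$, where $\coend$ is the coend Hopf algebra, with the Drinfeld algebra isomorphism $\cat(\one,\coend)\to Z$. By the defining property of the integral, the first map turns $\partial_X$ into multiplication by the internal character of $X$.

For $P\in R^\vee$ we regard $t_P$ as an element of $Z^*$. Define
\[
\pi\colon Z\to R\ ,\qquad \pi(z)=\sum_j t_{P_j}(z)\,X_j\ .
\]
Then $\langle P,\pi(z)\rangle=t_P(z)$ and $\pi(\phi_x)=x$. The partial trace property of $t$ gives $X\,\pi(z)=\pi(\partial_Xz)$. With (Z4) and (Z5) we get, for $Y$ simple,
\begin{equation}\label{eq:eigen}
x\,\pi(\chi_Y)=\lambda_{Y^*}(x)\,\pi(\chi_Y)\ ,\qquad\text{in particular}\quad x\,\pi(1)=\dim(x)\,\pi(1)\ .
\end{equation}

\subsection{The Frobenius--Perron object}

Put $D=\FPdim\cat$ and $\Reg=\sum_j\FPdim(X_j)P_j\in R^\vee$. This element is self-dual, and
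\[
\langle\Reg,x\rangle=\FPdim(x)\ ,\qquad X\otimes\Reg=\FPdim(X)\,\Reg\ .
\]
The existence of a simple projective object is due to \cite{GR}. The one singled out below is known as the Frobenius--Perron object, see \cite[Sec.\,3]{pq} and the references there. We include a proof to fix the normalisation.

\begin{lemma}\label{lem:St}
There is a simple projective object $\St$ with $\lambda_\St=\FPdim$. Its modified dimension $d=t_\St(1)$ satisfies $d^2=1/D$, and $t_\Reg=d^{-1}\,t_\St\circ\modS$.
\end{lemma}

\begin{proof}
The class $\epsilon\in R$ of $\Reg/D$ is a self-dual idempotent with $x\epsilon=\FPdim(x)\epsilon$. The non-zero idempotent $\chi_\epsilon$ acts as the identity on some simple object $\St$, and then $\lambda_\St=\FPdim$. Since $\chi_\epsilon$ factors through projective objects, $\St$ is projective.

By (Z4), $\modS^{-1}\phi_\St=\phi_y$ for some $y\in R$. From $\chi_\epsilon\phi_\St=\phi_\St$ we get $y=\epsilon y\in\oC\epsilon$. Hence $\St$ is unique, and $\chi_\epsilon$ is the idempotent of its block. Thus $\chi_\epsilon z=t_\St(z)\phi_\St$ for all $z\in Z$.

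Taking $z=1$ and applying $\modS$ gives $\phi_\epsilon=d\,\chi_\St$. Applying $t_\St$ to this gives $\FPdim(\St)/D=d^2\FPdim(\St)$. Finally, (Z5) yields $\partial_\Reg z=D\,t_\St(\modS z)\,\chi_{\St^*}$. Applying $t_\St$ and dividing by $\FPdim(\St)$ gives $t_\Reg(z)=Dd\,t_\St(\modS z)$.
\end{proof}

\subsection{Curves on the torus}

We use the matrices
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
U=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
W=TU^{-1}T=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Let $\modU=\modS\modT^{-1}\modS^{-1}$. A word $\gamma$ in $T^{\pm1},U^{\pm1}$ defines a matrix, and via $\modT,\modU$ also an operator on $Z$. We denote both by $\gamma$. The word $\bar\gamma$ is obtained by inverting each letter, without changing their order. By the modular relations there is $\xi\in\oC^\times$ such that $W=\xi\modS^{-1}$ and $\bar W=\xi^{-1}\modS$ as operators.

The next proposition is a non-semisimple form of Bantay's formula \cite{Ba} and of its generalisation in \cite{NS2}.

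\begin{proposition}\label{prop:star}
For $m\ge1$ there are automorphisms $\rho$ of $\Hom(P_j^{\otimes m},X_i\otimes X_k)$ with $\rho^m=\theta_i/\theta_k$ and the following property. Define bilinear maps $\Psi_{m,l}\colon R\times R\to R$ by
\[
\langle P_j,\Psi_{m,l}(X_i,X_k)\rangle=\Tr(\rho^l)\ .
\]
If $\gamma$ has first row $(m,l)$, then for all $z,w\in Z$,
\begin{equation}\label{eq:star}
\pi(\gamma z)\,\pi(\bar\gamma w)=\Psi_{m,l}\big(\pi(e^{l\eta/m}z),\,\pi(e^{-l\eta/m}w)\big)\ .
\end{equation}
\end{proposition}

Since $\rho^{mn}=1$, the map $\Psi_{m,l}$ sends $R_\oO\times R_\oO$ to $R_\oO$.

\begin{proof}
Let $\catZ\simeq\cat\boxtimes\cat^{\mathrm{rev}}$ be the Drinfeld centre, and let $I\colon\cat\to\catZ$ be left adjoint to the forgetful functor. The main theorem of \cite{MSWY} states that the string-net modular functor built from the projective objects of $\cat$ is equivalent to the Lyubashenko modular functor of $\catZ$. We need the following parts of this equivalence.
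\begin{itemize}
\item A circle with $m$ points labelled by a projective $P$ corresponds to the projective object $I(P^{\otimes m})$, and the Dehn twist of the cylinder corresponds to $\theta\boxtimes\theta^{-1}$. So rotation by one point is an automorphism $\rho$ of $I(P^{\otimes m})$ with $\rho^m=\theta\boxtimes\theta^{-1}$.
\item The string-net space of the torus is the zeroth Hochschild homology of the category of projectives in $\catZ$. For $l$ coprime to $m$, the class of $\rho^l$ is the oriented simple closed curve of class $(m,l)$, labelled by $P$.
\item The geometric action of the mapping class group on this space is Lyubashenko's action.
\end{itemize}
The modified trace identifies this homology with the dual of $\End(Id_\catZ)=Z\otimes Z$, on which Lyubashenko's action is $\gamma\otimes\bar\gamma$, cf.\ \cite{DGGPR}. Hence for each primitive row vector $v\in\oZ^2$, the $P_j$-labelled curve of class $v$ defines a bilinear form $\Gamma_v(P_j)$ on $Z$. We extend $\Gamma_v$ linearly to $R^\vee$. These forms satisfy
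\begin{equation}\label{eq:cov}
\Gamma_{v\gamma}(P)=\Gamma_v(P)\circ(\gamma\otimes\bar\gamma)\ .
\end{equation}

Write $\rho=\rho_s\,(e^{\eta/m}\boxtimes e^{-\eta/m})$. Then $\rho_s$ has finite order, so $I(P_j^{\otimes m})$ is the direct sum of its eigenobjects. The multiplicity of $P_i\boxtimes P_k$ in an eigenobject is the dimension of the corresponding eigenspace in
\[
\Hom\big(I(P_j^{\otimes m}),X_i\boxtimes X_k\big)=\Hom(P_j^{\otimes m},X_i\otimes X_k)\ ,
\]
and on this space $\rho$ and $\rho_s$ agree. So $\Gamma_{(m,l)}(P)(z,w)$ is the pairing of $P$ with the right hand side of \eqref{eq:star}. For $(m,l)=(1,0)$ this reads
\begin{equation}\label{eq:G10}
\Gamma_{(1,0)}(P)(z,w)=\langle P,\pi(z)\pi(w)\rangle\ .
\end{equation}
Now apply \eqref{eq:cov} with $v=(1,0)$.
\end{proof}

\begin{corollary}\label{cor:gauss}
There is $c\in R$ with $\pi(\modU z)=c\,\pi(z)$ for all $z\in Z$. For every simple $Y$,
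\begin{equation}\label{eq:gauss}
\lambda_Y\big(\pi(\theta^{\pm1})\big)=\xi^{\pm1}\,\theta_Y^{\mp1}\ .
\end{equation}
\end{corollary}

\begin{proof}
For $\gamma=U$, \eqref{eq:star} says $\pi(\modU z)\pi(\modU^{-1}w)=\pi(z)\pi(w)$. This gives the first claim, with $c^{\pm1}=\pi(\modU^{\pm1}\phi_\one)$. Applying $W$ and $\bar W$ to $\phi_\one$ shows $\modU^{\pm1}\phi_\one=\xi^{\mp1}\theta^{\pm1}$.

Next, $\modU\chi_{Y^*}=\theta_Y^{-1}\chi_{Y^*}$, and $\pi(\chi_{Y^*})\ne0$ because $t_\St(\chi_{Y^*})=d\,\FPdim(Y)$. By \eqref{eq:eigen} we get $\lambda_Y(c)=\theta_Y^{-1}$, and \eqref{eq:gauss} follows.
\end{proof}

\section{Arithmetic of the $SL(2,\oZ)$-action on the centre}\label{sec:sl2}

In this section we show that the logarithms of the Dehn twists generate an action of $\sltwo$ on part of $Z^*$. We then use it to bound denominators in Proposition~\ref{prop:denominator}.

Let $\EE$ be multiplication by $\eta$, and let $\FF=-\modS\EE\modS^{-1}$. Then $\modT^a=e^{a\EE}$ and $\modU^a=e^{a\FF}$ for $a\in n\oZ$. The corresponding matrices are $\mathsf e=T-1$ and $\mathsf f=U-1$.

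\subsection{Dependence on the curve}

\begin{lemma}\label{lem:periodic}
There is a multiple $M$ of $n$ with the following property. For each $P\in R^\vee$ and each primitive class $\mathfrak c\in(\oZ/M)^2$ there is a rational map $\beta_{\mathfrak c,P}$ from $\oC^2$ to $(Z\otimes Z)^*$, regular for $m\neq0$, such that $\Gamma_v(P)=\beta_{\mathfrak c,P}(v)$ for all primitive $v=(m,l)\in\mathfrak c$ with $m\ge1$. For every word $\gamma$,
\begin{equation}\label{eq:beta}
\beta_{\mathfrak c,P}(v)\circ(\gamma\otimes\bar\gamma)=\beta_{\mathfrak c\gamma,P}(v\gamma)\ .
\end{equation}
\end{lemma}

\begin{proof}
The word $T^{-m}W$ has first row $(m,1)$. So \eqref{eq:star} gives
\[
\Psi_{m,1}(X_i,X_k)=\pi(\theta^{-m}\chi_{X_i^*})\,\pi(\theta^m\chi_{X_k})\ .
\]
On each residue class of $m$ modulo $n$ this is a polynomial in $m$. Its values have cyclotomic coordinates. Hence all coefficients of these finitely many polynomials lie in one field $\oQ(e^{2\pi i/M})$, and we may assume $n\mid M$.

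Suppose $l$ is coprime to $mM$. Since $\rho^{mn}=1$, the Galois automorphism $\zeta\mapsto\zeta^l$ of $\oQ(e^{2\pi i/mM})$ sends $\Tr(\rho)$ to $\Tr(\rho^l)$. So $\Psi_{m,l}$ is given by a polynomial in $m$ which depends only on $(m,l)$ modulo $M$.

For an arbitrary primitive class, choose $a$ such that $l+am$ is coprime to $M$, and use $\Tr(\rho^{l+am})=(\theta_i/\theta_k)^a\Tr(\rho^l)$. The right hand side of \eqref{eq:star} now provides $\beta_{\mathfrak c,P}$.

For $\gamma=T$ and $\gamma=U$, \eqref{eq:beta} holds by \eqref{eq:cov} at all primitive $v\in\mathfrak c$ with positive entries. These vectors are Zariski dense. So \eqref{eq:beta} holds for the generators, and hence for all words.
\end{proof}

Let $\mathcal Y\subset(Z\otimes Z)^*$ be the span of the values of all $\beta_{\mathfrak c,P}$. It is stable under all words, so it contains every $\Gamma_v(P)$. Taking $\gamma=T^a$ and $\gamma=U^a$ with $a\in M\oZ$ in \eqref{eq:beta} gives
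\begin{equation}\label{eq:flows}
\begin{split}
\beta_{\mathfrak c,P}(v)\circ(e^{a\EE}\otimes e^{-a\EE})&=\beta_{\mathfrak c,P}(ve^{a\mathsf e})\ ,\\
\beta_{\mathfrak c,P}(v)\circ(e^{a\FF}\otimes e^{-a\FF})&=\beta_{\mathfrak c,P}(ve^{a\mathsf f})\ .
\end{split}
\end{equation}
Both sides are rational in $a$, so these identities hold for all $a\in\oC$. We will not need a bound on $M$.

\begin{lemma}\label{lem:level}
The order $n$ of $\theta_s$ is bounded in terms of $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta} and \eqref{eq:flows}, the rule $\beta_{\mathfrak c,P}(v)\mapsto\beta_{\mathfrak c\gamma,P}(v)$ defines a right action of $SL(2,\oZ/M)$ on $\mathcal Y$, in which $T$ acts by $\theta_s\otimes\theta_s^{-1}$. This operator has at most $r^2$ eigenvalues. Each $\theta_j$ is one of them, because $\Gamma_{(1,0)}(P_j)(\phi_{X_j},\phi_\one)=1$.

For $a$ coprime to $M$, the elements $T$ and $T^{a^2}$ are conjugate in $SL(2,\oZ/M)$. So if $\theta_j$ has order $k$, the group $(\oZ/k)^\times$ contains at most $r^2$ squares. This bounds $k$, and hence $n$.
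\end{proof}

\subsection{An action of $\sltwo$}

Consider the triples $(x,\bar x,A)\in\End Z\oplus\End Z\oplus\sltwo$ such that
\[
\beta_{\mathfrak c,P}(v)\circ(x\otimes1+1\otimes\bar x)=\tfrac{d}{da}\,\beta_{\mathfrak c,P}(ve^{aA})\big|_{a=0}\qquad\text{for all }\mathfrak c,P\ .
\]
They form a Lie algebra. By \eqref{eq:beta} it is stable under conjugation by $(\gamma,\bar\gamma,\gamma)$, and by \eqref{eq:flows} it contains $(\EE,-\EE,\mathsf e)$. Let $\mathfrak g$ be the subalgebra generated by the conjugates of this triple. It contains a triple $(\FF,*,\mathsf f)$, so it projects onto $\sltwo$. Let $\mathfrak k$ be the kernel of this projection. Then $\mathfrak k$ annihilates $\mathcal Y$.

We let $\mathfrak g$ act on $Z^*$ from the right through the first component, and denote by $\mathcal V\subset Z^*$ the subspace annihilated by $\mathfrak k$. It is a module over $\mathfrak g/\mathfrak k=\sltwo$, and hence over $SL(2,\oC)$, with $\mathsf e,\mathsf f$ acting as $\EE,\FF$. Each word $\gamma$ preserves $\mathcal V$, and it normalises the action of $\sltwo$ in the same way as its matrix does. Put
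\[
V=\{P\in R^\vee\mid t_P\in\mathcal V\}\ ,\qquad V_0=\{P\in V\mid t_P\circ\FF=0\}\ .
\]
If $\gamma$ has first row $(m,l)$ with $m\ge1$, define $P^\gamma\in R^\vee$ by $\langle P^\gamma,y\rangle=\langle P,\Psi_{m,l}(y,\one)\rangle$. The map $P\mapsto P^\gamma$ preserves $R^\vee_\oO$. Setting $w=\phi_\one$ in \eqref{eq:star} gives
\begin{equation}\label{eq:adams}
t_{P^\gamma}=t_{P\cdot\pi(\bar\gamma\phi_\one)}\circ\gamma\,e^{-l\EE/m}\ .
\end{equation}
The matrix $\gamma e^{-l\mathsf e/m}$ is lower triangular. Finally, define the $R$-valued polynomial
\[
u(a,b)=\pi\big(e^{a\EE}e^{b\FF}\phi_\one\big)\ .
\]
It has degree less than $h$ in each variable, and $u(a,0)=\one$.

\begin{lemma}\label{lem:V0}\mbox{}
\begin{enumerate}
\item $V$ and $V_0$ are $R$-submodules of $R^\vee$, and both are stable under $P\mapsto P^\gamma$.
\item The functionals $t_\St$ and $t_\Reg$ lie in $\mathcal V$ and are annihilated by $\EE$ and $\FF$.
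\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(x,\bar x,0)\in\mathfrak k$. Since it annihilates the forms \eqref{eq:G10}, we have $\pi(xz)=-\pi(\bar x\phi_\one)\,\pi(z)$. So $x$ acts on the functionals $t_P$ as multiplication by an element of $R$. The same is true of $\FF$ by Corollary~\ref{cor:gauss}, since $\FF$ is a polynomial in $\modU$. As $R$ is commutative, $V$ and $V_0$ are submodules. Stability follows from \eqref{eq:adams}, because lower triangular matrices normalise $\oC\mathsf f$.

(2) By \eqref{eq:cov} and \eqref{eq:G10},
\[
\Gamma_{(0,1)}(\Reg)=(t_\Reg\circ W)\otimes(t_\Reg\circ\bar W)\ .
\]
This non-zero pure tensor is annihilated by $\mathfrak k$, so its first factor is an eigenvector of $\mathfrak k$. By Lemma~\ref{lem:St} this factor is a multiple of $t_\St$.

Since $\mathfrak k$ is an ideal, the simultaneous eigenspace of $\mathfrak k$ containing $t_\St$ is stable under $\mathfrak g$, by the invariance lemma from the proof of Lie's theorem. The generators of $\mathfrak g$ are nilpotent, so all of $\mathfrak g$ has trace zero on this eigenspace. Hence the eigenvalue vanishes, and $\St\in V$.

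Now let $\gamma=T^aU^b$ with $a,b$ positive multiples of $n$. Its first row is $(m,a)$ with $m=1+ab$. For a Zariski dense set of such pairs, $\pi(\bar\gamma\phi_\one)=u(-a,-b)$ is invertible. For these pairs, \eqref{eq:adams} shows that $\{t_P\mid P\in V\}$ is stable under
\[
\gamma e^{-a\mathsf e/m}=\begin{pmatrix}m&0\\ b&m^{-1}\end{pmatrix}\in SL(2,\oC)\ .
\]
Such matrices are Zariski dense in the lower triangular subgroup. So each weight component of $t_\St$ has the form $t_P$ with $P\in V$.

Since $\St$ is simple, $t_\St\circ\EE=0$, and the same holds for each weight component. A vector of non-zero weight which is annihilated by $\EE$ lies in the image of $\EE$. By (Z2) it then vanishes on $\phi(R)$, and by (Z3) the corresponding $P$ is zero. Hence $t_\St$ has weight zero, and it is $\sltwo$-invariant. So is $t_\Reg$, being a multiple of $t_\St\circ W^{-1}$.
\end{proof}

\subsection{Bounding denominators}

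Consider the polynomial
\[
\alpha(a)=\dim\pi(e^{a\eta})=\sum_j\dim(X_j)\,t_{P_j}(e^{a\eta})\ ,
\]
which has degree less than $h$.

\begin{proposition}\label{prop:denominator}
There is a bounded positive integer $B_0$ such that the polynomial $B_0\,d\,\alpha$ has coefficients in $\oO$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:V0}, $V_0^\perp$ is an ideal of $R$. Let $\Lambda$ be the image of the ring $R_\oO$ in $R/V_0^\perp$. For $m=1+ab\ne0$ we have, in $SL(2,\oC)$,
\[
e^{a\mathsf e}e^{b\mathsf f}=e^{b\mathsf f/m}\begin{pmatrix}m&0\\0&m^{-1}\end{pmatrix}e^{a\mathsf e/m}\ .
\]
For $P\in V_0$ the first factor fixes $t_P$, and the last one fixes $\phi_\one$. So $\langle P,u(a,b)\rangle$ depends only on $ab$. Therefore
\[
u(a,b)\equiv\bar u(ab)\mod V_0^\perp
\]
for a polynomial $\bar u$ of degree less than $h$, with values in $R/V_0^\perp$ and $\bar u(0)=1$.

For positive multiples $a,b$ of $n$, \eqref{eq:star} with $\gamma=T^aU^b$ gives
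\[
u(a,b)\,u(-a,-b)=\Psi_{1+ab,a}(\one,\one)\in R_\oO\ .
\]
So $\bar u(kn^2)^2\in\Lambda$ for all $k\ge1$. By interpolation and Lemma~\ref{lem:level}, a bounded multiple of $\bar u^2$ has coefficients in $\Lambda$. Since $\bar u(0)=1$, the coefficients of $\bar u$ are universal polynomials over $\oZ[\frac12]$ in those of $\bar u^2$. Hence
\begin{equation}\label{eq:ubar}
B_1\,\bar u(-1)\in\Lambda
\end{equation}
for a bounded positive integer $B_1$.

Now let $m$ be a positive multiple of $n$. We apply \eqref{eq:star} with
\[
\gamma=T^{-m}W\ ,\qquad z=\modU^{-m}\phi_\one\ ,\qquad w=\phi_\one\ .
\]
Since $W\modU^{-m}=\modT^mW$, we have $\gamma z=\xi\cdot1$. Also $\bar\gamma w=\xi^{-1}e^{m\eta}$. Using \eqref{eq:eigen} we get
\[
\alpha(m)\,\pi(1)=\pi(1)\,\pi(e^{m\eta})=\Psi_{m,1}\big(u(\tfrac1m,-m),\one\big)\ .
\]
Pair both sides with $\St$. By Lemma~\ref{lem:V0}, $\St^\gamma$ lies in $V_0\cap R^\vee_\oO$. So \eqref{eq:ubar} gives
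\[
d\,\alpha(m)=\langle\St^\gamma,\bar u(-1)\rangle\in B_1^{-1}\oO\ .
\]
Interpolation at $m=n,2n,\dots,hn$ completes the proof.
\end{proof}

We will also need to know which primes divide $D$.

\begin{lemma}\label{lem:cauchy}
Every prime ideal of $\oO$ which contains $D$ also contains $n$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ lie over a prime $p\nmid n$. Choose a power $q>1$ of $p$ such that $q\equiv1 \bmod n^2$ and $\FPdim(X_j)^q\equiv\FPdim(X_j) \bmod \mathfrak p$ for all $j$. The word $\gamma=T^nU^{(q-1)/n}$ has first row $(q,n)$. By Lemma~\ref{lem:V0}, both $\gamma$ and $\bar\gamma$ fix $t_\Reg$. Pairing \eqref{eq:star} with $\Reg$ therefore gives
\[
1=\sum_j\FPdim(X_j)\,\Tr\big(\rho^n\,\big|\,\Hom(P_j^{\otimes q},\one)\big)\ .
\]
Here $\rho^q=1$, so each trace is congruent modulo $\mathfrak p$ to the dimension of the space. The tensor product on $R^\vee_\oO$ is commutative, so the sum is congruent to $\langle\Reg^{\otimes q},\one\rangle=D^{q-1}$. Hence $D\notin\mathfrak p$.
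\end{proof}

\section{The fusion category $\catM$}\label{sec:M}

In this section we construct $\catM$ and compute its dimension from the polynomial $\alpha$. This will prove Theorem~\ref{thm:div}.

\subsection{The semisimplification}

Let $\bar\cat$ be the quotient of $\cat$ by the negligible morphisms. It is a semisimple ribbon category, and its simple objects are the indecomposable objects of $\cat$ of non-zero dimension \cite{EO}. There may be infinitely many of these. Let $\catE\subset\bar\cat$ be the subcategory of transparent objects.

Let $X$ be indecomposable with a composition factor $Y$. Nilpotent endomorphisms of $X$ are negligible. So in $\bar\cat$ the operators $\chi_x$ and $\theta$ act on $X$ by the scalars $\lambda_Y(x)$ and $\theta_Y$.

\begin{lemma}\label{lem:finite}
The twist is trivial on $\catE$. There is $G\in\bar\cat$ such that every simple object of $\bar\cat$ is a summand of $E\otimes G$ for some $E\in\catE$.
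\end{lemma}

\begin{proof}
If $X\in\catE$ is simple and $Y$ is a composition factor of $X$ in $\cat$, then $\lambda_Y=\dim=\lambda_\one$. By \eqref{eq:gauss}, $\theta_Y=1$.

The coend $\coend$, with its dinatural maps $\iota_X\colon X^*\otimes X\to\coend$, gives a Hopf algebra in $\bar\cat$. The coactions $\delta_X\colon X\to X\otimes\coend$ define a monoidal functor $X\mapsto(X,\delta_X)$ from $\bar\cat$ to comodules. The double braiding is obtained from the coactions and the Hopf pairing, so an object with trivial coaction is transparent.

Let $K\subset\coend$ be the sum, taken in $\bar\cat$, of the images of all $\iota_X$. The defining formulas for the structure maps of $\coend$ show that $K$ is a Hopf subalgebra and that all $\delta_X$ are $K$-coactions. Since $\coend$ has finite length, $K$ is the image of a single $\iota_G$.

The $K$-comodules in $\bar\cat$ form a tensor category. In it $K$ is injective, as it is cofree and $\bar\cat$ is semisimple. Injective objects of a tensor category are projective \cite[Prop.\,6.1.3]{EGNO}. So the comodule map $\iota_G\colon G^*\otimes G\to K$ splits, where $K$ coacts on the second factor only.

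For $X$ simple in $\bar\cat$ the map $\iota_X$ is non-zero, since its composition with the counit is the evaluation. Composing it with the splitting gives a non-zero comodule map $X^*\otimes X\to G^*\otimes G$. By duality we obtain a non-zero comodule map from $G\otimes X^*$ with the trivial coaction to $G\otimes X^*$ with the coaction $\delta_{G\otimes X^*}$. Its image $E'$ is a non-zero transparent summand of $G\otimes X^*$. Hence $X$ is a summand of $(E')^*\otimes G$.
\end{proof}

\subsection{Definition of $\catM$}

The length of $X^{\otimes k}$ in $\bar\cat$ is at most $\FPdim(X)^k$. By Deligne's theorem \cite{De} there is therefore a fibre functor $\omega\colon\catE\to\svect$, which identifies $\catE$ with a category of representations of an affine supergroup $\mathcal G$.

We divide out $\catE$ as in the modularisation of Brugui\`eres and M\"uger \cite{Br,Mu1}. Give $\svect$ the trivial twist, so that the odd line $\psi$ has dimension $-1$. Extend $\omega$ to $\catE\boxtimes\svect$ by $\omega(\psi)=\psi$. For $X\in\bar\cat\boxtimes\svect$ let $\tau(X)$ be its largest transparent summand. Then $\catM$ is the idempotent completion of the category with the objects of $\bar\cat\boxtimes\svect$ and the morphism spaces
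\[
\catM(X,Y)=\Hom_\svect\big(\one,\,\omega\tau(Y\otimes X^*)\big)\ .
\]
Composition and tensor product are induced by those of the internal Homs. The braiding and twist remain natural because $\catE$ is transparent and has trivial twist.

So $\catM$ is a ribbon category containing $\svect$. It comes with a faithful ribbon functor $\Phi\colon\bar\cat\to\catM$, and $\Phi(E)\cong\omega(E)$ for $E\in\catE$. The group $\mathcal G(\oC)$ acts on $\catM$ by ribbon autoequivalences which fix $\psi$ and all $\Phi(X)$.

\begin{lemma}
$\catM$ is a fusion category.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, every indecomposable object of $\catM$ is a summand of $(\one\oplus\psi)\otimes\Phi(G)$. So there are finitely many of them, and $\dim\End(X^{\otimes k})$ grows at most exponentially in $k$. Etingof and Penneys proved that in a rigid, idempotent complete, braided category with this growth property, nilpotent endomorphisms have trace zero \cite{EP}.

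On the other hand, the trace pairing between $\catM(X,Y)$ and $\catM(Y,X)$ is non-degenerate, because it is induced by the duality between $\tau(Y\otimes X^*)$ and $\tau(X\otimes Y^*)$. So every endomorphism algebra has zero radical, and $\catM$ is semisimple.
\end{proof}

\subsection{Simple objects of $\catM$}

The dimensions $d_x$ of the simple objects of $\catM$ are non-zero, totally real algebraic integers \cite{ENO}. Let $J$ be the set of simple objects with $d_x>0$. It contains $\one$, it is stable under $\mathcal G(\oC)$, and it contains exactly one of $x$ and $\psi\otimes x$ for each simple $x$. Put
\[
\Delta=\sum_{x\in J}d_x^2=\tfrac12\dim\catM\ .
\]
Let $J_1,\dots,J_g$ be the orbits of $\mathcal G(\oC)$ in $J$. Write $\nu_b=|J_b|$, and let $d_b$ be the common dimension of the objects in $J_b$. One of the orbits is $\{\one\}$.

\begin{proposition}\label{prop:M}\mbox{}
\begin{enumerate}
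\item The only transparent simple objects of $\catM$ are $\one$ and $\psi$.
\item Each $\Delta/d_b^2$ is an algebraic integer.
\item There are distinct simple objects $Y_1,\dots,Y_g$ of $\cat$ and non-zero integers $k_b$ such that
\[
[\Phi(Y_b)]=k_b\sum_{x\in J_b}x\qquad\text{in }\Gr(\catM)/(1+\psi)\ .
\]
In particular $g\le r$ and $\dim Y_b=k_b\,\nu_b\,d_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\in\bar\cat$ be simple, and write $\Phi(X)=\bigoplus_{x\in J}A_x\otimes x$ with $A_x\in\svect$. The superalgebra
\[
\omega\tau(X\otimes X^*)=\prod_{x\in J}\End(A_x)
\]
has only the scalars as $\mathcal G$-invariants. Its central idempotents are annihilated by all superderivations. So a central idempotent fixed by $\mathcal G(\oC)$ is $\mathcal G$-invariant, and equals $0$ or $1$.

It follows that the $x$ with $A_x\ne0$ form a single orbit $J_b$, and that these $A_x$ are isomorphic. Hence $[\Phi(X)]=k\sum_{x\in J_b}x$ modulo $1+\psi$, where $k\ne0$ because $\dim X\neq0$. Every orbit arises from some $X$ in this way.

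(1) If one object of $J_b$ is transparent, then all are, and so is $\Phi(X)$. Since $\Phi$ is faithful, $X\in\catE$. Thus $\Phi(X)\in\svect$.

(2) Write $\lambda_x$ for the Hopf link characters of $\catM$. By (1) and \cite[Sec.\,2]{Mu2}, we have $\sum_{y\in J}d_y\lambda_x(y)=\Delta\,\delta_{x,\one}$ for $x\in J$. Together with $d_x\lambda_x(y)=d_y\lambda_y(x)$ this gives the usual orthogonality relation
\begin{equation}\label{eq:orth}
\sum_{y\in J}d_y\,\lambda_y(z^*)\,\lambda_x(y)=\frac{\Delta}{d_x}\,\delta_{x,z}\qquad(x,z\in J)\ .
\end{equation}
Thus $\Delta/d_x^2=\sum_{y\in J}\lambda_{x^*}(y)\lambda_x(y)\in\oO$.

(3) Let $X$ belong to the orbit $J_b$, and consider $\sum_{y\in J}d_y\,\lambda_y(\Phi(X)^*)\,y$. Its coefficients are constant on orbits, so it is a linear combination of classes $[\Phi(X')]$. By \eqref{eq:orth}, $\lambda_x$ is non-zero on this element exactly when $x\in J_b$. So the character $\lambda_x\circ\Phi$ determines the orbit of $x$.

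For $x\in J_b$ this character equals $\lambda_Y$, where $Y$ is any composition factor of $X$ in $\cat$. Since $\dim X\ne0$, there is such a factor $Y_b$ with $\dim Y_b\neq0$. It is simple in $\bar\cat$ and has the same character as $X$, so it also belongs to $J_b$.
\end{proof}

\subsection{The dimension of $\catM$}

\begin{lemma}\label{lem:alpha}
$\alpha(1)\,\alpha(-1)=\Delta$.
\end{lemma}

\begin{proof}
Let $p_\pm=\sum_{y\in J}d_y^2\,\theta_y^{\pm1}$. The Gauss sum identity for ribbon fusion categories reads
\[
\sum_{y\in J}d_y\,\theta_y^{\pm1}\lambda_x(y)=p_\pm\,\theta_x^{\mp1}\ .
\]
Multiplying by $d_x^2$, summing over $x\in J$ and using \eqref{eq:orth} gives $p_+p_-=\Delta$.

Define $g_\pm=\sum_b k_b^{-1}d_b\,\theta_{Y_b}^{\pm1}\,Y_b\in R$. By Proposition~\ref{prop:M}\,(3) and the identity above, $\lambda_Y(g_\pm)=p_\pm\theta_Y^{\mp1}$ for every simple $Y\in\cat$ with $\dim Y\ne0$. Hence
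\[
s\big(g_\pm,\pi(\theta^{\pm1})\big)=p_\pm\sum_j t_{P_j}(\theta^{\pm1})\,\theta_j^{\mp1}\dim X_j=p_\pm\,\alpha(\pm1)\ .
\]
By the symmetry of $s$ and by \eqref{eq:gauss}, the same number equals
\[
\xi^{\pm1}\sum_bk_b^{-1}d_b\dim Y_b=\xi^{\pm1}\Delta\ .
\]
Multiplying the equations for the two signs proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
By Lemmas~\ref{lem:St} and~\ref{lem:alpha} and Proposition~\ref{prop:denominator},
\begin{equation}\label{eq:div}
B_0^2\,\Delta/D=\big(B_0\,d\,\alpha(1)\big)\big(B_0\,d\,\alpha(-1)\big)\in\oO\ .
\end{equation}
For given $r$ and $h$ the integer $B_0$ takes finitely many values. Let $B$ be a common multiple of their squares.
\end{proof}

\section{The bound on the Frobenius--Perron dimension}\label{sec:finite}

In this section we prove Theorem~\ref{thm:main}. We need two more ingredients. The first is proved in Appendix~\ref{app}. It is trivial if $D\in\oZ$, and so in particular for quasi-Hopf algebras.

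\begin{lemma}\label{lem:balanced}
If $\FPdim P_\one\in\oZ$, then $D$ is the product of an integer and an element of a finite set of non-zero algebraic numbers which depends only on $r$.
\end{lemma}

The second is a special case of \cite[Thm.\,2]{Ev}, a consequence of the subspace theorem. For an algebraic number $x$, let $\|x\|$ be the largest absolute value of a Galois conjugate of $x$. For a finite set $\Sigma$ of primes, a \emph{$\Sigma$-unit} is an algebraic number which is a unit at all primes not lying over $\Sigma$.

\begin{theorem}[Evertse]\label{thm:evertse}
Fix a number field $\mathbb K\subset\mathbb R$, a finite set of primes $\Sigma$, an integer $k$ and $\varepsilon>0$. There is $c>0$ with the following property. Let $x_i=\nu_iu_i$ for $0\le i\le k$, where the $\nu_i$ are positive integers and the $u_i\in\mathbb K\cap\oO$ are $\Sigma$-units. If no non-empty subsum of $x_0+\dots+x_k$ vanishes, then
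\[
(\nu_0\cdots\nu_k)^{[\mathbb K:\oQ]}\;|x_0+\dots+x_k|\ \ge\ c\,\max_i|x_i|\,\big(\max_i\|x_i\|\big)^{-\varepsilon}\ .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is a sequence of modular categories with $\FPdim P_\one\in\oZ$, with fixed $r$ and $h$, and with $D\to\infty$. We pass to subsequences freely. By Lemma~\ref{lem:level} and Proposition~\ref{prop:M} we may assume that $n$ and $g$ are constant.

\smallskip\noindent\emph{Step 1: we may assume that $\Delta/D$ is constant.}
Every Galois conjugate of $\dim$ is a character of $\Gr(\cat)$, so $\|\dim Y\|\le\FPdim Y$. By Proposition~\ref{prop:M}\,(3),
\begin{equation}\label{eq:size}
\sum_b\nu_b\,\|\nu_bd_b^2\|\ \le\ \sum_b\FPdim(Y_b)^2\ \le\ D\ .
\end{equation}
In particular $\Delta=\sum_b\nu_bd_b^2$ satisfies $\|\Delta\|\le D$. By Lemma~\ref{lem:balanced}, all conjugates of $D$ have absolute value at least a fixed positive multiple of $D$. So the algebraic integer $B\Delta/D$ from \eqref{eq:div} has bounded conjugates.

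The $d_b$ lie in the real field $\mathbb K=\oQ(\dim X_1,\dots,\dim X_r)$. This field is a quotient of $\oQ\otimes\Gr(\cat)$, so it has degree at most $r$. For the same reason $D$ has degree at most $r$. Thus $B\Delta/D$ also has bounded degree, and it takes only finitely many values.

\smallskip\noindent\emph{Step 2: we may assume that $\Delta$ and all $d_b$ are $\Sigma$-units of $\mathbb K$, with $\Sigma$ and $\mathbb K$ constant.}
By Lemma~\ref{lem:cauchy} and Step 1, there is a fixed finite set $\Sigma\ni2$ such that $\Delta$ is a $\Sigma$-unit. By Proposition~\ref{prop:M}\,(2), so are the $d_b$.

Let $N$ be the Frobenius--Schur exponent of $\catM$. The dimensions of objects of $\catM$ lie in $\oQ(e^{2\pi i/N})$ \cite{NS1}, so $\mathbb K$ is contained in this field. By the Cauchy theorem for spherical fusion categories \cite[Thm.\,3.9]{BNRW}, $N$ and $\dim\catM=2\Delta$ are divisible by the same prime ideals. So $\mathbb K$ has bounded degree and is unramified outside $\Sigma$. By the Hermite--Minkowski theorem there are finitely many such fields.

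\smallskip\noindent\emph{Step 3: every orbit contributes a large term to $\Delta$.}
Order the orbits so that $\|\nu_bd_b^2\|$ is non-increasing in $b$. We claim that, along the sequence,
\begin{equation}\label{eq:claim}
\|\nu_jd_j^2\|\ge D^{1-o(1)}\qquad\text{and}\qquad\nu_j\le D^{o(1)}\qquad(1\le j\le g)\ .
\end{equation}
Suppose this holds for all indices smaller than $j$, and consider
\[
\Delta-\sum_{b<j}\nu_bd_b^2=\sum_{b\ge j}\nu_bd_b^2\ .
\]
No subsum on the left vanishes: those containing $\Delta$ are positive, and the others are negative. All terms have $\|\cdot\|\le D$, and $\Delta$ is a constant multiple of $D$. By Step 2, Theorem~\ref{thm:evertse} applies for every $\varepsilon>0$. Together with the induction hypothesis, it shows that the left hand side is at least $D^{1-o(1)}$.

The right hand side is at most $g\,\|\nu_jd_j^2\|$. This proves the first inequality in \eqref{eq:claim}, and the second follows from \eqref{eq:size}.

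\smallskip
For the orbit $\{\one\}$ we have $\nu_jd_j^2=1$. This contradicts \eqref{eq:claim}, since $D\to\infty$. Hence $D$ is bounded.

Finally, $D=\sum_j\FPdim(X_j)\FPdim(P_j)$, and non-zero objects have Frobenius--Perron dimension at least $1$. So a bound on $D$ bounds all fusion coefficients and all entries of the Cartan matrix.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:balanced}}\label{app}

Every Galois conjugate of $\FPdim X_j$ has absolute value at most $\FPdim X_j$. So if an object has integer Frobenius--Perron dimension, then the dimensions of its composition factors are Galois invariant, and hence integers. The objects of integer dimension therefore form a tensor subcategory $\mathcal B$, closed under subquotients, and $\FPdim\mathcal B\in\oZ$. If $D\in\oZ$, then $\bigoplus_jP_j\otimes X_j^*$ lies in $\mathcal B$, and so does its summand $P_\one$. This was used in the introduction.

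Assume now that $P_\one\in\mathcal B$, and let $\mathcal B'$ be the centraliser of $\mathcal B$. By \cite[Thm.\,4.9]{Sh},
\[
D=\FPdim\mathcal B\cdot\FPdim\mathcal B'\ .
\]
There are finitely many braided fusion categories of rank at most $r$ \cite{JMNR}. So it is enough to show that $\mathcal B'$ is semisimple.

The projective cover of $\one$ in $\mathcal B'$ is a quotient of $P_\one$, so it lies in the finite symmetric category $\mathcal F=\mathcal B\cap\mathcal B'$. Hence it is enough to show that $\mathcal F$ is semisimple. By \cite{De}, $\mathcal F$ is the representation category of a finite supergroup, with purely odd Lie superalgebra $\mathfrak v\in\mathcal F$. We have to show $\mathfrak v=0$.

Let $\catZ_{\mathcal F}(\cat)$ be the category of objects of $\cat$ equipped with a half-braiding with the objects of $\mathcal F$. The forgetful functor $\catZ\to\catZ_{\mathcal F}(\cat)$ is dual, with respect to the exact module category $\cat$, to the embedding of $\mathcal F\boxtimes\cat^{\mathrm{op}}$ into $\cat\boxtimes\cat^{\mathrm{op}}$. It is therefore surjective \cite[Thm.\,7.17.4]{EGNO}, and so it preserves projective objects \cite[Thm.\,6.1.16]{EGNO}.

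Since $P_\one$ centralises $\mathcal F$, the image of $P_\one\boxtimes P_\one$ is $P=P_\one\otimes P_\one$, with half-braiding given by the braiding of $\cat$. Thus this object is projective in $\catZ_{\mathcal F}(\cat)$.

The action of $\mathfrak v$ gives natural maps $a_X\colon X\to X\otimes\mathfrak v^*$ for $X\in\mathcal F$. On $H=\one\oplus\mathfrak v^*$ define a half-braiding by adding $a_X$ to the braiding as an off-diagonal term. The hexagon identity is the Leibniz rule for $a$. Then $H$ is an extension of $\one$ by $\mathfrak v^*$ in $\catZ_{\mathcal F}(\cat)$.

As $P$ is projective, $H\otimes P\cong P\oplus(\mathfrak v^*\otimes P)$ in $\catZ_{\mathcal F}(\cat)$. The half-braiding on the right hand side is the braiding of $\cat$. By naturality the same is true on the left hand side, so $a_X\otimes\mathrm{id}_P=0$ for all $X\in\mathcal F$. Thus $\mathfrak v$ acts trivially on every object of $\mathcal F$, and $\mathfrak v=0$. \qed

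\begin{thebibliography}{DGGPR}

\bibitem[Ba]{Ba} P.~Bantay, \emph{The Frobenius--Schur indicator in conformal field theory}, Phys. Lett. B 394 (1997).

\bibitem[BNRW]{BNRW} P.~Bruillard, S.-H.~Ng, E.~Rowell, Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016).

\bibitem[Br]{Br} A.~Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).

\bibitem[CKWZ]{CKWZ} L.~Chang, Q.~Kolt, Z.~Wang, Q.~Zhang, \emph{Modular data of non-semisimple modular categories}, arXiv:2404.09314.

\bibitem[De]{De} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

\bibitem[DGGPR]{DGGPR} M.~De Renzi, A.M.~Gainutdinov, N.~Geer, B.~Patureau-Mirand, I.~Runkel, \emph{Mapping class group representations from non-semisimple TQFTs}, Commun. Contemp. Math. 25 (2023).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, AMS, 2015.

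\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem[EP]{EP} P.~Etingof, D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem[Et]{Et} P.~Etingof, \emph{On Vafa's theorem for tensor categories}, Math. Res. Lett. 9 (2002).

\bibitem[Ev]{Ev} J.-H.~Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

\bibitem[FGR]{FGR} V.~Farsad, A.M.~Gainutdinov, I.~Runkel, \emph{The symplectic fermion ribbon quasi-Hopf algebra and the $SL(2,\oZ)$-action on its centre}, arXiv:1706.08164.

\bibitem[GR]{GR} A.M.~Gainutdinov, I.~Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, arXiv:1703.00150.

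\bibitem[JMNR]{JMNR} C.~Jones, S.~Morrison, D.~Nikshych, E.~Rowell, \emph{Rank-finiteness for $G$-crossed braided fusion categories}, Transform. Groups 26 (2021).

\bibitem[La]{La} E.~Landau, \emph{\"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante}, Math. Ann. 56 (1903).

\bibitem[Li]{Li} B.~Li, \emph{Dimension bounds for modular fusion categories}, arXiv:2612.33047.

\bibitem[Ly]{Ly} V.~Lyubashenko, \emph{Modular transformations for tensor categories}, J. Pure Appl. Algebra 98 (1995).

\bibitem[McR]{McR} R.~McRae, \emph{Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

\bibitem[MSWY]{MSWY} L.~M\"uller, C.~Schweigert, L.~Woike, Y.~Yang, \emph{The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets}, arXiv:2312.14010.

\bibitem[Mu1]{Mu1} M.~M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. 150 (2000).

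\bibitem[Mu2]{Mu2} M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).

\bibitem[NS1]{NS1} S.-H.~Ng, P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007).

\bibitem[NS2]{NS2} S.-H.~Ng, P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010).

\bibitem[Sh]{Sh} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).

\bibitem[SZ]{SZ} Y.~Sommerh\"auser, Y.~Zhu, \emph{Hopf algebras and congruence subgroups}, Mem. Amer. Math. Soc. 219 (2012).

\bibitem[TC]{pq} \emph{Tensor categories of Frobenius--Perron dimension $pq$}, preprint, arXiv:2612.48448.

\end{thebibliography}

\end{document}
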